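\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Virtual Photon Structure Functions:\\
Complete Positivity Constraints\\ and Lower Bounds from the Axial Current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the constraints that positivity imposes on the eight virtual
photon structure functions at a given kinematic point. They are strictly
stronger than the three known Cauchy--Schwarz inequalities. We then show that
they remain exactly valid after one subtracts terms fixed by the two- and
three-point functions of the axial current and of the energy-momentum tensor.
In massless QCD we obtain these terms in closed form for arbitrary photon
virtualities, the axial one through ${\cal O}(\alpha_s)$. Up to
${\cal O}(\alpha_s^2)$ and power corrections, $F_L^\gamma$ of the real photon is
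then at least $\frac34(1-\alpha_s/\pi)$ times its parton model value, and
$F_1^\gamma+g_1^\gamma$ has a lower bound which stays finite at large $x$. It
follows that the large-$x$ violation of positivity found in truncated QCD
results cannot be repaired, in the perturbative domain, by modifying
$W_{TT}^\tau$.
\end{abstract}

\section{Introduction}

Two-photon reactions at $e^+e^-$ colliders probe the structure of real and
virtual photons. When both photons are off shell, the inclusive reaction is
described by eight structure functions \cite{BCG,BGMS}, of which only a few
combinations have been measured. Perturbative QCD (pQCD) has been applied to
$F_2^\gamma$, $F_L^\gamma$ and $g_1^\gamma$ \cite{Witten,USU,SU}. These
predictions require the summation of large logarithms and, for a real target,
an unknown hadronic input. Inequalities that need neither are therefore useful.

Sasaki, Soffer and Uematsu (SSU) \cite{SSU1,SSU2} obtained three such
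constraints by applying the Cauchy--Schwarz inequality to pairs of helicity
states. In Ref.~\cite{SSU2} they checked them in the parton model (PM) and
tested one of them in pQCD. That test failed near the largest value of $x$, and
they suggested that quark mass effects in $W_{TT}^\tau$ were needed. The same
constraints appear in the review \cite{Artru}, and have since been checked for
squark loops \cite{squark} and, for a real target, for heavy quarks at order
$\alpha_s$ \cite{WKS}. To our knowledge no stronger ones have been given.

In this paper we improve on them in two steps. We first find the necessary and
sufficient form of positivity, which replaces one SSU inequality by a strictly
stronger one. These constraints are homogeneous, so they still allow all eight
functions to be arbitrarily small. The second and main step removes this
freedom. The hadronic state made by two photons overlaps with the states made
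by the axial current and by the energy-momentum tensor. Subtracting these
components leaves a positive matrix, and so gives \emph{lower bounds} on the
structure functions.

The tools have a long history. Parity eigenstates were used to sharpen the
bounds on nucleon structure functions in Refs.~\cite{DdR,ST}. Inequalities
between two-photon amplitudes and spectral functions go back to the early
1970s \cite{West,Terazawa}, and Gram matrices that include states created by
local operators underlie the form factor bootstrap \cite{KKP,AKR}. It is also
known that the axial current dominates when both virtualities are large and
nearly equal \cite{GT,KWZ,MV}. The bounds found here hold away from that limit,
including in the deep inelastic region. Their accuracy rests on the
non-renormalization of the $\langle VVA\rangle$ correlator
\cite{Vainshtein,KPPR,JT,MM}.

In Sec.~2 we derive the exact constraints. In Sec.~3 we give the massless PM
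amplitudes and their projections on spin one and spin two. In Sec.~4 we obtain
the lower bounds in QCD and return to the large-$x$ problem. Our conclusions are
in Sec.~5.

\section{Structure functions and the complete set of constraints}

Let $q$ and $p$ be the momenta of the probe and target photons, with
\begin{equation}
q^2=-Q^2,\quad p^2=-P^2,\quad w=p\cdot q,\quad X=w^2-Q^2P^2,\quad s=(p+q)^2>0 .
\end{equation}
We work in the rest frame of $p+q$, with $q$ along the third axis. Each photon
has two transverse polarization vectors $e_1,e_2$. The longitudinal ones, both
labelled $L$, are
\begin{equation}
k_1=\frac{Q^2p+wq}{Q\sqrt X},\qquad k_2=\frac{P^2q+wp}{P\sqrt X}.
\end{equation}
With $R^{\mu\nu}=e_1^\mu e_1^\nu+e_2^\mu e_2^\nu$, the absorptive part of the
forward amplitude is \cite{BCG,SSU2}
\begin{align}
W^{\mu\nu\rho\tau}={}&R^{\mu\nu}R^{\rho\tau}W_{TT}
+(R^{\mu\rho}R^{\nu\tau}-R^{\mu\tau}R^{\nu\rho})W^a_{TT}\nonumber\\
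&+\tfrac12(R^{\mu\rho}R^{\nu\tau}+R^{\mu\tau}R^{\nu\rho}
-R^{\mu\nu}R^{\rho\tau})W^\tau_{TT}\nonumber\\
&+k_1^\mu k_1^\nu R^{\rho\tau}W_{ST}+R^{\mu\nu}k_2^\rho k_2^\tau W_{TS}
+k_1^\mu k_1^\nu k_2^\rho k_2^\tau W_{SS}\nonumber\\
&-(R^{\mu\rho}k_1^\nu k_2^\tau+k_1^\mu k_2^\rho R^{\nu\tau})W_+
-(R^{\mu\tau}k_1^\nu k_2^\rho+k_1^\mu k_2^\tau R^{\nu\rho})W_-\,,
\label{decomp}
\end{align}
where $W_\pm=W^\tau_{TS}\pm W^{\tau a}_{TS}$. This is the general form allowed
by Lorentz, gauge, parity and time-reversal invariance.

Denote by $|ab\rangle$, with $a,b\in\{1,2,L\}$, the hadronic state of momentum
$p+q$ produced by the two electromagnetic currents. Let $M_h(ab)$ be its
amplitude to be found in the final state $h$. Contracting the indices $\mu,\rho$
of (\ref{decomp}) with the polarizations $a,b$, and $\nu,\tau$ with $a',b'$,
gives the Gram matrix
\begin{equation}
\langle ab|a'b'\rangle=\frac{e^2}{4\pi}\sum_h\int d\Phi_h\,M_h(ab)^*M_h(a'b').
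\label{gram}
\end{equation}
The normalization is that of the PM formulas in Ref.~\cite{SSU2}.

We now use the following orthonormal combinations of polarizations:
\begin{gather}
|U\rangle=\frac{|12\rangle-|21\rangle}{\sqrt2};\qquad
|N\rangle=\frac{|11\rangle+|22\rangle}{\sqrt2},\ \ |LL\rangle;\qquad
|1L\rangle,\ |L1\rangle;\qquad |2L\rangle,\ |L2\rangle;\nonumber\\
\frac{|11\rangle-|22\rangle}{\sqrt2};\qquad
\frac{|12\rangle+|21\rangle}{\sqrt2}.
\end{gather}
By (\ref{decomp}), groups separated by a semicolon are orthogonal. The Gram
matrix is therefore the direct sum of $W_U,\ \cW_0,\ \cW_1,\ \cW_1,\ W_2,\ W_2$,
where
\begin{gather}
W_U=W_{TT}+W^a_{TT}-W^\tau_{TT},\qquad
W_N=W_{TT}+W^a_{TT}+W^\tau_{TT},\nonumber\\
W_2=W_{TT}-W^a_{TT},\\
\cW_0=\begin{pmatrix}W_N&-\sqrt2\,W_+\\-\sqrt2\,W_+&W_{SS}\end{pmatrix},\qquad
\cW_1=\begin{pmatrix}W_{TS}&-W_-\\-W_-&W_{ST}\end{pmatrix}.\nonumber
\end{gather}
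It is positive semidefinite ($\succeq0$) if and only if
\begin{equation}
W_U\ge0,\qquad W_2\ge0,\qquad \cW_0\succeq0,\qquad \cW_1\succeq0 .
\label{cone}
\end{equation}
Explicitly, $W_{TT}-W^a_{TT}$, $W_{SS}$, $W_{TS}$ and $W_{ST}$ are non-negative,
and
\begin{align}
|W^\tau_{TT}|&\le W_{TT}+W^a_{TT},\label{c1}\\
2\,(W^\tau_{TS}+W^{\tau a}_{TS})^2&\le
(W_{TT}+W^a_{TT}+W^\tau_{TT})\,W_{SS},\label{c2}\\
(W^\tau_{TS}-W^{\tau a}_{TS})^2&\le W_{TS}W_{ST}.\label{c3}
\end{align}
Equations (\ref{c1}) and (\ref{c3}) are two of the SSU constraints. Their
remaining one reads $2W_+^2\le(W_N+W_U)W_{SS}$, so (\ref{c2}) is stronger
whenever $W_UW_{SS}>0$. For example, at $W_N=0$ the SSU constraint allows
$W_+\ne0$, which is impossible.

The set (\ref{cone}) is complete. In Appendix A we show that, for $Q^2,P^2>0$
and $Q^2\ne P^2$, each of its points is produced by narrow mesons with local
gauge-invariant couplings. No further inequality at one kinematic point follows
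from positivity and these symmetries alone.

To go further we add two local operators of QCD. The first is the axial current
\begin{equation}
A^\mu=\sum_{f=1}^{N_f}e_f^2\,\bar q_f\gamma^\mu\gamma_5q_f ,
\label{axial}
\end{equation}
and the second is the total energy-momentum tensor $T^{\mu\nu}$. Let
$|A_i\rangle$, $i=1,2,3$, be the states of momentum $p+q$ created from the
vacuum by the spatial components of $A^\mu$. Let $|T_j\rangle$, $j=1,\dots,5$,
be those created by an orthonormal set of traceless spatial components of
$T^{\mu\nu}$. They have spin one and spin two, so rotational invariance gives
\begin{equation}
\langle A_i|A_{i'}\rangle=\rho_A(s)\,\delta_{ii'},\qquad
\langle T_j|T_{j'}\rangle=\rho_T(s)\,\delta_{jj'},\qquad
\langle A_i|T_j\rangle=0 .
\end{equation}
Here $\rho_A$ and $\rho_T$ are the spectral densities of $\langle AA\rangle$ and
$\langle TT\rangle$. The overlaps $\langle A_i|ab\rangle$ and
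$\langle T_j|ab\rangle$ are the discontinuities in $s$, at fixed $Q^2$ and
$P^2$, of $\langle AJJ\rangle$ and $\langle TJJ\rangle$, where $J$ is the
electromagnetic current. The operators
\begin{equation}
\Pi_A=\frac1{\rho_A}\sum_i|A_i\rangle\langle A_i|,\qquad
\Pi_T=\frac1{\rho_T}\sum_j|T_j\rangle\langle T_j|
\end{equation}
are mutually orthogonal projectors; a projector is omitted if its spectral
density vanishes. They commute with rotations, parity and time reversal. Hence
the matrices
\begin{equation}
B^A=\langle ab|\Pi_A|a'b'\rangle,\qquad B^T=\langle ab|\Pi_T|a'b'\rangle
\label{Bdef}
\end{equation}
again have the form (\ref{decomp}), and each defines eight functions. Since
$1-\Pi_A-\Pi_T$ is a projector, $W-B^A-B^T$ is itself a Gram matrix. We have
thus proved
\begin{equation}
\boxed{\ \begin{aligned}
W_U&\ge B^A_U+B^T_U, &\qquad W_2&\ge B^A_2+B^T_2,\\
\cW_0&\succeq{\cal B}^A_0+{\cal B}^T_0, &\qquad
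\cW_1&\succeq{\cal B}^A_1+{\cal B}^T_1 .
\end{aligned}\ }
\label{main}
\end{equation}
In other words, all the constraints (\ref{cone})--(\ref{c3}) hold for the
subtracted functions.

The inequalities (\ref{main}) are exact in the strong interaction, for any quark
masses and virtualities. For $P^2=0$ one simply omits the longitudinal target.
The matrices $B^A$ and $B^T$ are positive, so either may be dropped, and
(\ref{main}) implies (\ref{cone}). For given $B^A$ and $B^T$ the set
(\ref{main}) is again complete, since any remainder obeying (\ref{cone}) can be
supplied by mesons that do not couple to $A$ or $T$.

\section{Parton model amplitudes}

We now take massless quarks and use the variables
\begin{gather}
x=\frac{Q^2}{2w},\qquad y=\frac{P^2}{2w},\qquad z=\frac{s}{2w}=1-x-y,\nonumber\\
\lambda=2\sqrt{xy},\qquad \beta=\sqrt{1-\lambda^2},\qquad
\ell=\ln\frac{1+\beta}{1-\beta}.
\end{gather}
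In Ref.~\cite{SSU2}, $\beta$ and $\ell$ are called $\widetilde\beta$ and $L$. In
this section the structure functions are given in units of
\begin{equation}
\cN=\frac{\alpha}{2\pi}\,\delta_\gamma,\qquad \delta_\gamma=3\sum_fe_f^4 .
\end{equation}

Let $\theta$ be the polar angle of the quark, $c=\cos\theta$ and
$D=1-\beta^2c^2$. The amplitudes for a right-handed quark are derived in
Appendix B. Up to a phase common to each block they are
\begin{align}
m_U&=2\sqrt2\,(x-y)\,\frac{\sin\theta}{D}, &
m_2&=2z\,\frac{(1+c)\sin\theta}{D},\nonumber\\
m_N&=2\sqrt2\,(\beta^2-z)\,\frac{c\sin\theta}{D}, &
m_{TL}&=2\sqrt{2yz}\;\frac{(1+c)[1-(1-2x)c]}{D},\label{amps}\\
m_{LL}&=-4\lambda z\,\frac{c\sin\theta}{D}, &
m_{LT}&=-2\sqrt{2xz}\;\frac{(1+c)[1-(1-2y)c]}{D}.\nonumber
\end{align}
In the right column every transverse photon has the polarization
$e=(e_1+ie_2)/\sqrt2$. By charge conjugation a left-handed quark contributes the
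same amount. Since $d\Phi=dc/16\pi$, the entries of each block of (\ref{gram})
are $\frac14\int_{-1}^1dc\;m\,m'$.

We need the integrals
\begin{align}
K_1&=\int_{-1}^1\!dc\,\frac{(1-c^2)^2}{D^2}
=\frac{(1+\beta^2)\ell-2\beta}{2\beta^3}-K_2,\nonumber\\
K_2&=\int_{-1}^1\!dc\,\frac{c^2(1-c^2)}{D^2}
=\frac{(3-\beta^2)\ell-6\beta}{2\beta^5}.
\end{align}
We also need $\lambda^2\int dc\,c^2(1+c^2)/D^2=K_1$, which follows from
\begin{equation}
\frac{d}{dc}\,\frac{c(1-c^2)}{D}=\frac{(1-c^2)^2-\lambda^2c^2(1+c^2)}{D^2}.
\label{total}
\end{equation}
The box diagram then gives
\begin{align}
W_U&=2(x-y)^2(K_1+K_2), & W_2&=z^2(K_1+2K_2),\nonumber\\
W_N&=2(\beta^2-z)^2K_2, & W_{SS}&=4\lambda^2z^2K_2,\nonumber\\
W_+&=2\lambda z(\beta^2-z)K_2, & W_-&=2\lambda z\,[K_1+(1-z)K_2],\label{PM}\\
W_{TS}&=W_{ST}=2z\,[(1-z)K_1+\lambda^2K_2].\nonumber
\end{align}
As a check of normalization and signs, these yield
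\begin{equation}
W^a_{TT}=\frac{(\beta^2-2z)(\ell-2\beta)}{\beta^3},\qquad
W^{\tau a}_{TS}=-\lambda z\,\frac{2\beta-\lambda^2\ell}{\beta^3}.
\end{equation}
These two functions and $W_{SS}$ agree with the massless limit of Appendix B of
Ref.~\cite{SSU2}.

We see that $2W_+^2=W_NW_{SS}$. The new constraint (\ref{c2}) is therefore
\emph{saturated by the massless box at every kinematic point}, while the
corresponding SSU inequality leaves a gap $W_UW_{SS}$. The equality
$W_{TS}=W_{ST}$ noticed in Ref.~\cite{SSU2} comes from the total derivative
(\ref{total}).

Next we compute the projections that enter (\ref{Bdef}). For a pair with
opposite helicities there is a single $C$-even multiplet for each total spin
$J\ge1$. The axial current creates the one with $J=1$, and the quark part of
$T^{\mu\nu}$ the one with $J=2$. The component of an amplitude $m$ along such a
state, with $J_3=\Lambda$, is
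\begin{equation}
\frac12\int_{-1}^1dc\;m\,d\ \Big/\Big(\int_{-1}^1dc\;d^2\Big)^{1/2},
\label{proj}
\end{equation}
where $d$ is proportional to the Wigner function $d^J_{\Lambda1}(\theta)$:
\begin{center}
\begin{tabular}{c|ccccc}
$(J,\Lambda)$&$(1,0)$&$(1,1)$&$(2,0)$&$(2,1)$&$(2,2)$\\ \hline
$d$&$\sin\theta$&$1+c$&$c\sin\theta$&$(1+c)(2c-1)$&$(1+c)\sin\theta$\\
$\int dc\,d^2$&$4/3$&$8/3$&$4/15$&$8/5$&$8/5$
\end{tabular}
\end{center}
Define $C_n=\int_{-1}^1dc\,c^{2n}/D$, so that
\begin{gather}
C_0=\frac\ell\beta,\qquad C_1=\frac{C_0-2}{\beta^2},\qquad
C_2=\frac{C_1-2/3}{\beta^2},\nonumber\\
I_0\equiv C_0-C_1=\frac{2\beta-\lambda^2\ell}{\beta^3},\qquad I_1\equiv C_1-C_2 .
\end{gather}
Inserting (\ref{amps}) into (\ref{proj}), the nonzero spin-one components are
\begin{equation}
a_U=\sqrt{\tfrac32}\,(x-y)I_0,\qquad
\mathbf a_1=\frac{\sqrt{3z}}2
\begin{pmatrix}\sqrt y\,(I_0+4xC_1)\\-\sqrt x\,(I_0+4yC_1)\end{pmatrix},
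\label{avec}
\end{equation}
and the nonzero spin-two components are
\begin{gather}
\mathbf t_0=\sqrt{\tfrac{15}2}\,I_1
\begin{pmatrix}\beta^2-z\\-\sqrt2\,\lambda z\end{pmatrix},\qquad
t_2=\sqrt{\tfrac58}\,z\,(I_0+I_1),\nonumber\\
\mathbf t_1=\frac{\sqrt{5z}}2
\begin{pmatrix}\sqrt y\,(2I_1-I_0+4xC_2)\\
-\sqrt x\,(2I_1-I_0+4yC_2)\end{pmatrix}.
\label{tvec}
\end{gather}

\section{Perturbative QCD}

We now evaluate the right-hand sides of (\ref{main}) in QCD with $N_f$ light
flavors, for $s,Q^2\gg\Lambda_{\rm QCD}^2$, neglecting power corrections. The
structure functions on the left are never expanded. They retain all their
logarithms and any hadronic component.

At lowest order the discontinuities are given by the quark-pair cut computed in
Sec.~3. The current (\ref{axial}) has the same flavor weights $e_f^2$ as the
two-photon state, so $B^A$ is exactly the spin-one part of the box. Two
published results fix the next order.

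\begin{enumerate}
\item In massless QCD the two-loop correction to the full $\langle VVA\rangle$
correlator vanishes for arbitrary momenta, when the axial current is normalized
according to the anomalous Ward identity \cite{JT}. This was confirmed, in an
expansion in the ratio of momenta, in Ref.~\cite{MM}.
\item With this normalization, $\rho_A$ equals the vector spectral density
through ${\cal O}(\alpha_s)$. It is therefore its free value times
$1+\alpha_s/\pi$ \cite{AG}.
\end{enumerate}

Diagrams with two quark loops, which distinguish the flavor-singlet part of
(\ref{axial}), begin at ${\cal O}(\alpha_s^2)$. Hence $B^A$ is its lowest-order
value multiplied by
\begin{equation}
r=1-\frac{\alpha_s}{\pi}+{\cal O}(\alpha_s^2).
\end{equation}
In particular it contains no term of the form $\alpha_s\ln(Q^2/P^2)$ or
$\alpha_s\ln(1-x)$.

For $B^T$ we stay at lowest order. The overlap with the two photons comes from
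the quarks and is proportional to $3\sum_fe_f^2$. In $\rho_T$ a free vector
field counts twice as much as a Dirac field \cite{OP}, so $\rho_T$ is
proportional to $3N_f+16$. Relative to $\delta_\gamma$, the spin-two part of the
box is thus multiplied by
\begin{equation}
\eta=\frac{3\,(\sum_fe_f^2)^2}{(3N_f+16)\sum_fe_f^4},\qquad
\eta=\frac6{25}\quad\text{for }N_f=3 .
\end{equation}

The constraints (\ref{main}) now become, for arbitrary $P^2/Q^2$,
\begin{equation}
\boxed{\ \begin{aligned}
W_U&\ge\cN\,r\,a_U^2, &\quad W_2&\ge\cN\,\eta\,t_2^2,\\
\cW_0&\succeq\cN\,\eta\,\mathbf t_0\mathbf t_0^{\,t}, &\quad
\cW_1&\succeq\cN\,(r\,\mathbf a_1\mathbf a_1^{\,t}
+\eta\,\mathbf t_1\mathbf t_1^{\,t}),
\end{aligned}\ }
\label{QCD}
\end{equation}
with the vectors (\ref{avec}) and (\ref{tvec}). The terms in $\eta$ have
relative corrections of order $\alpha_s$, which we have not computed. Dropping
these terms leaves inequalities accurate through ${\cal O}(\alpha_s)$. The first
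one, for instance, tightens (\ref{c1}) to
\begin{equation}
W_{TT}+W^a_{TT}-W^\tau_{TT}\ \ge\ \frac32\,\cN\,r\,
\Big(\frac{Q^2-P^2}{2w}\Big)^2
\Big(\frac{2\beta-(1-\beta^2)\ell}{\beta^3}\Big)^2 .
\label{Ufloor}
\end{equation}

The overall coefficient of the axial terms is optimal. For $\beta\to0$ one has
$I_0\to\frac43$, $C_1\to\frac23$ and $K_1+K_2\to\frac43$. The box (\ref{PM})
then gives $a_U^2/W_U\to1$, and both $\cW_1$ and $\mathbf a_1\mathbf a_1^{\,t}$
approach $\frac{8z}3\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.
This is the limit of axial-current dominance \cite{GT}.

In the deep inelastic region $P^2\ll Q^2$ we have $I_0\to2$ and $I_1\to\frac23$,
while $\sqrt y\,C_n\to0$. Although the box contains the collinear logarithm
$\ell$, the bounds have finite limits:
\begin{align}
W_{TT}+W^a_{TT}-W^\tau_{TT}&\ge 6\,\cN r\,x^2,\nonumber\\
W_{TT}+W^a_{TT}+W^\tau_{TT}&\ge\tfrac{10}3\,\cN\eta\,x^2,\nonumber\\
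W_{TT}-W^a_{TT}&\ge\tfrac{40}9\,\cN\eta\,(1-x)^2,\label{DIS}\\
W_{ST}&\ge\cN\big(3r+\tfrac59\eta\big)\,x(1-x).\nonumber
\end{align}
For a real photon, $F_1^\gamma=2W_{TT}$, $g_1^\gamma=2W^a_{TT}$ and
$F_L^\gamma=2xW_{ST}$. The usual conditions $|g_1^\gamma|\le F_1^\gamma$ and
$F_L^\gamma\ge0$ are therefore replaced by
\begin{align}
F_1^\gamma+g_1^\gamma&\ge\cN\big(6r+\tfrac{10}3\eta\big)\,x^2,\label{plus}\\
F_1^\gamma-g_1^\gamma&\ge\tfrac{80}9\,\cN\eta\,(1-x)^2,\\
F_L^\gamma&\ge\cN\big(6r+\tfrac{10}9\eta\big)\,x^2(1-x).\label{FL}
\end{align}
The PM value of $F_L^\gamma$ is $8\cN x^2(1-x)$. The axial current alone thus
guarantees the fraction $\frac34r$ of it, at the same order in $\alpha_s$ as the
leading QCD prediction \cite{Witten}.

These pointwise formulas use perturbation theory at timelike $s$. For the
moments of $F_L^\gamma$ this can be avoided. In Appendix C we derive an exact
inequality whose right-hand side involves only correlators at $s=-Q^2$. For
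fixed $n\ge2$ and large $Q^2$ it gives
\begin{equation}
\int_0^1dx\,x^{n-2}F_L^\gamma(x,Q^2)\ \ge\ \frac{6\,\cN}{(n+1)(n+2)}
\Big[1-\frac{\alpha_s}\pi+{\cal O}(\alpha_s^2)\Big].
\label{moments}
\end{equation}

We finally return to the test of Ref.~\cite{SSU2}, which concerned
$\Lambda_{\rm QCD}^2\ll P^2\ll Q^2$. There the next-to-leading order result for
$\frac12(F_1^\gamma+g_1^\gamma)$ was identified with $W_{TT}+W^a_{TT}$. Near
$x_{\max}=Q^2/(Q^2+P^2)$ it fell below the leading-order value
$|W^\tau_{TT}|=2\cN x^2$. The fall of the first quantity was attributed to
momentum conservation, and the remedy was sought in the second.

Add the first line of (\ref{DIS}) to the exact inequality $W_N\ge0$. The
function $W^\tau_{TT}$ cancels, and we obtain
\begin{equation}
W_{TT}+W^a_{TT}\ \ge\ 3\,\cN\,r\,x^2 .
\label{floor}
\end{equation}
For a perturbative coupling the right-hand side exceeds $2\cN x^2$. So, to the
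accuracy of (\ref{QCD}), any approximation to $W_{TT}+W^a_{TT}$ that fails the
test at $s\gg\Lambda_{\rm QCD}^2$ also violates a bound in which $W^\tau_{TT}$
does not appear. No change in $W^\tau_{TT}$ can repair it. The true
$W_{TT}+W^a_{TT}$ stays finite throughout $\Lambda_{\rm QCD}^2\ll s\ll Q^2$, and
a truncated result that drops below (\ref{floor}) has left its domain of
validity.

Two qualifications apply. First, for $P^2\ll Q^2$ the definitions of
Ref.~\cite{SSU2} give
$\frac12(F_1^\gamma+g_1^\gamma)\simeq W_{TT}+W^a_{TT}-\frac12W_{TS}$. For light
quarks $W_{TS}$ is not suppressed by $P^2/Q^2$ \cite{Chyla}. Indeed (\ref{PM})
gives $W_{TS}\to4\cN x(1-x)$, which is small only near the ends of the $x$ range.
Second, at the values $Q^2=30$~GeV$^2$ and $P^2=1$~GeV$^2$ used in that paper,
the region close to $x_{\max}$ has $s$ of hadronic size. There one must use the
exact form (\ref{main}) with hadronic input, such as a dispersive
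$\langle VVA\rangle$ correlator \cite{LPS}. Our conclusion from (\ref{floor})
concerns the asymptotic region.

\section{Conclusion}

We have obtained the complete positivity constraints (\ref{cone}) on the eight
virtual photon structure functions. The new inequality (\ref{c2}) is saturated
by the massless parton model. We have then strengthened all the constraints to
the exact inequalities (\ref{main}), which bound the structure functions from
below by two- and three-point functions of the axial current and the
energy-momentum tensor.

In massless QCD the bounds take the closed form (\ref{QCD}). Only this
evaluation is perturbative. It holds through ${\cal O}(\alpha_s)$ for the axial
terms and at lowest order for the tensor terms, up to power corrections. It
shows that $F_L^\gamma$ is at least $\frac34(1-\alpha_s/\pi)$ of its parton model
value, and that $W_{TT}+W^a_{TT}$ does not fall to zero at large $x$ while $s$
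remains perturbative. We have not constructed a resummed prediction for that
region. Any such prediction, and any parametrization of the photon structure,
should respect these bounds.

\appendix
\section{Realization of the allowed region}

A narrow meson of mass $M$ contributes $\delta(s-M^2)$ times the Gram matrix of
its two-photon vertex, summed over its polarizations $\varphi$. Consider the
following vertices, with real $c_1$ and $c_2$:
\begin{align}
0^{-+}:&\quad\epsilon^{\mu\rho\sigma\kappa}q_\sigma p_\kappa,\nonumber\\
0^{++}:&\quad c_1R^{\mu\rho}+c_2\,k_1^\mu k_2^\rho,\nonumber\\
1^{++}:&\quad\big(c_1\,\epsilon^{\mu\alpha\sigma\kappa}k_2^\rho
+c_2\,k_1^\mu\epsilon^{\rho\alpha\sigma\kappa}\big)\,q_\sigma p_\kappa\,
\varphi^*_\alpha,\\
2^{++}:&\quad\big(R^{\mu\alpha}R^{\rho\sigma}-\tfrac12R^{\mu\rho}R^{\alpha\sigma}\big)\,
\varphi^*_{\alpha\sigma}.\nonumber
\end{align}
The first contributes only to $W_U$, and the last only to $W_2$. The second
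gives an arbitrary positive rank-one matrix in $\cW_0$, and the third an
arbitrary positive rank-one matrix in $\cW_1$. A real positive $2\times2$ matrix
is a sum of two such matrices, so six mesons suffice for any point of
(\ref{cone}).

The tensors $XR^{\mu\nu}$, $Q\sqrt X\,k_1$ and $P\sqrt X\,k_2$ are polynomial in
the momenta, and each vertex is transverse to $q^\mu$ and $p^\rho$. After
multiplication by nonzero scalar factors, the vertices are therefore local and
gauge invariant. To impose Bose symmetry, let $(Q_0^2,P_0^2)$ be the point of
interest, with $Q_0^2\ne P_0^2$. Multiply the vertex by
$(Q^2-P^2)+(Q_0^2-P_0^2)$ and add the term with the two photons exchanged. The
added term vanishes at $(Q_0^2,P_0^2)$, so the construction is unaffected.

This is a kinematic statement. We do not claim that every point of (\ref{cone})
is realized in an ultraviolet-complete theory.

\section{Helicity amplitudes in the parton model}

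Write $q=(q_0,0,0,\kappa)$ and $p=(p_0,0,0,-\kappa)$. The quark has momentum
$E(1,\mathbf n)$ with $\mathbf n=(\sin\theta,0,c)$. With $\Delta=(q_0-p_0)/2$,
\begin{equation}
(q_0,\,p_0,\,\kappa,\,E,\,\Delta)=\frac{w}{\sqrt s}\,(1-2x,\ 1-2y,\ \beta,\ z,\ y-x).
\end{equation}
The propagator denominators are $t=-w(1-\beta c)$ and $u=-w(1+\beta c)$, so
\begin{equation}
S_+\equiv\frac1t+\frac1u=-\frac2{wD},\qquad
S_-\equiv\frac1t-\frac1u=-\frac{2\beta c}{wD}.
\end{equation}
For a right-handed quark the two-component spinors are
$\chi_+=s^{1/4}(\cos\frac\theta2,\sin\frac\theta2)$ and
$\chi_-=s^{1/4}(-\sin\frac\theta2,\cos\frac\theta2)$. Put
$\sigma_n=\boldsymbol\sigma\cdot\mathbf n$ and
$\sigma_e=(\sigma_1+i\sigma_2)/\sqrt2$. Then $\sigma_n\chi_\pm=\pm\chi_\pm$,
$\chi_+^\dagger\chi_-=0$, and
\begin{equation}
j_3\equiv\chi_+^\dagger\sigma_3\chi_-=-\sqrt s\,\sin\theta,\qquad
j_e\equiv\chi_+^\dagger\sigma_e\chi_-=\sqrt{s/2}\,(1+c).
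\end{equation}
With the charges removed, the sum of the two tree diagrams is
\begin{equation}
m=\chi_+^\dagger\Big[\frac{\hat\epsilon_q\,(-\Delta+E\sigma_n-\kappa\sigma_3)\,\hat\epsilon_p}{t}
+\frac{\hat\epsilon_p\,(\Delta+E\sigma_n+\kappa\sigma_3)\,\hat\epsilon_q}{u}\Big]\chi_- ,
\end{equation}
where $\hat\epsilon=\epsilon^0-\boldsymbol\sigma\cdot\boldsymbol\epsilon$. By
gauge invariance we may add a multiple of $q$ to $k_1$ and of $p$ to $k_2$. This
sets $\hat\epsilon_q=Q/\kappa$ and $\hat\epsilon_p=P/\kappa$ for longitudinal
photons.

We use $\sigma_3\sigma_e=-\sigma_e\sigma_3=\sigma_e$, $\sigma_e^2=0$,
$\sigma_e\sigma_n\sigma_e=\sqrt2\sin\theta\,\sigma_e$ and
$\sum_{a=1,2}\sigma_a\sigma_k\sigma_a=-2\delta_{k3}\sigma_3$. The result is
\begin{align}
m_U&=-i\sqrt2\,\Delta S_+\,j_3, &
m_2&=\sqrt2\,E\sin\theta\,S_+\,j_e,\nonumber\\
m_N&=-\sqrt2\,(EcS_+-\kappa S_-)\,j_3, &
m_{TL}&=-\frac P\kappa\,(\kappa S_+-q_0S_-)\,j_e,\\
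m_{LL}&=-\frac{QP}\kappa\,S_-\,j_3, &
m_{LT}&=\frac Q\kappa\,(\kappa S_+-p_0S_-)\,j_e .\nonumber
\end{align}
Substitution gives (\ref{amps}), apart from an irrelevant factor $i$ in $m_U$
and $-1$ in $m_2$.

\section{The $n$-th moment of $F_L^\gamma$}

Take $P^2=0$, so that $x=Q^2/(s+Q^2)$. Let $\hat\rho$ be the ratio of the exact
$\rho_A$ to its free massless value. Let $g$ be the corresponding ratio for the
overlap of the axial current with a longitudinal probe and a transverse target.
The $W_{ST}$ entry of (\ref{main}) then gives, exactly,
\begin{equation}
F_L^\gamma\ \ge\ 6\,\cN\,x^2(1-x)\,\frac{|g|^2}{\hat\rho}.
\end{equation}
Applying the Cauchy--Schwarz inequality to the integral over $x$, we find
\begin{gather}
\int_0^1dx\,x^{n-2}F_L^\gamma\ \ge\ 6\,\cN\,\frac{|g_n|^2}{\rho_n},
\label{exactmom}\\
g_n=\int_0^1dx\,x^n(1-x)\,g,\qquad \rho_n=\int_0^1dx\,x^n(1-x)\,\hat\rho .
\nonumber
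\end{gather}

Both $\rho_n$ and $g_n$ are determined at spacelike momentum. Since
$\rho_A\propto s\hat\rho$, the quantity
\begin{equation}
\rho_n=Q^{2n+2}\int_0^\infty ds\,\frac{s\,\hat\rho(s)}{(s+Q^2)^{n+3}}
\end{equation}
is proportional to the $(n+2)$-th derivative of the spin-one axial two-point
function at $s=-Q^2$.

For $g_n$ we use the decomposition of $\langle VVA\rangle$ in
Refs.~\cite{KPPR,JT}. Contract it with $k_1\simeq(Q/w)\,p$ for the probe, and
with transverse vectors for the target and the axial current. The result is a
constant times $Qw\,G(s)$, where $G=w_T^{(+)}+\widetilde w_T^{(-)}$. By
(\ref{avec}), the one-loop discontinuity of this amplitude is proportional to
$\sqrt s\,\sqrt{x(1-x)}=Qs/2w$. Hence
${\rm Disc}\,G\propto g\,s/(s+Q^2)^2$. The usual dispersion relation in $s$ at
fixed $Q^2$ becomes
\begin{equation}
G\big(s=-Q^2(1+\zeta)\big)\ \propto\ \frac1{Q^2}\int_0^1dx\,\frac{(1-x)\,g}{1+\zeta x}.
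\label{disp}
\end{equation}
Thus $g_n$ is the coefficient of $(-\zeta)^n$ in the integral. For $n\ge2$ it
would be unchanged by up to two subtractions.

The two results quoted in Sec.~4 give, up to power corrections,
\begin{equation}
g_n=\frac{1+{\cal O}(\alpha_s^2)}{(n+1)(n+2)},\qquad
\rho_n=\frac{1+\alpha_s/\pi+{\cal O}(\alpha_s^2)}{(n+1)(n+2)} .
\end{equation}
Inserting these into (\ref{exactmom}) yields (\ref{moments}).

As an independent check, the one-loop expansions in Eq.~(24) of Ref.~\cite{MM},
with $r_1=\zeta/2$ and $r_2\to0$, give
$G\propto4-\frac43\zeta+\frac23\zeta^2+\dots$. This agrees with (\ref{disp}) at
$g=1$. The non-singlet three-loop terms in their Eq.~(25) multiply $g_2$ by
$1-\frac43\beta_0(\alpha_s/4\pi)^2$, with $\beta_0=11-\frac23N_f$. This
correction is free of collinear logarithms and amounts to $0.3\%$ for $N_f=3$
and $\alpha_s=0.2$.

\begin{thebibliography}{99}
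\bibitem{BCG} V.M.~Budnev, V.L.~Chernyak and I.F.~Ginzburg, Nucl. Phys. B34 (1971) 470.
\bibitem{BGMS} V.M.~Budnev, I.F.~Ginzburg, G.V.~Meledin and V.G.~Serbo, Phys. Rep. 15 (1975) 181.
\bibitem{Witten} E.~Witten, Nucl. Phys. B120 (1977) 189.
\bibitem{USU} T.~Ueda, K.~Sasaki and T.~Uematsu, Phys. Rev. D75 (2007) 114009.
\bibitem{SU} K.~Sasaki and T.~Uematsu, Phys. Rev. D59 (1999) 114011.
\bibitem{SSU1} K.~Sasaki, J.~Soffer and T.~Uematsu, Phys. Lett. B522 (2001) 22, hep-ph/0110014.
\bibitem{SSU2} K.~Sasaki, J.~Soffer and T.~Uematsu, Phys. Rev. D66 (2002) 034014, hep-ph/0205159.
\bibitem{Artru} X.~Artru, M.~Elchikh, J.-M.~Richard, J.~Soffer and O.V.~Teryaev, Phys. Rep. 470 (2009) 1, Sec.~4.2.4.
\bibitem{squark} Y.~Kitadono et al., \emph{Squark contributions to photon structure functions and positivity constraints}, arXiv:1108.2847.
\bibitem{WKS} N.~Watanabe, Y.~Kiyo and K.~Sasaki, arXiv:1306.5509.
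\bibitem{DdR} M.G.~Doncel and E.~de Rafael, Nuovo Cim. A4 (1971) 363.
\bibitem{ST} J.~Soffer and O.V.~Teryaev, Phys. Lett. B490 (2000) 106.
\bibitem{West} G.B.~West, \emph{Theorems and bounds relating to the two photon decay of the pion}, SLAC-PUB-1210 (1973).
\bibitem{Terazawa} H.~Terazawa, Rev. Mod. Phys. 45 (1973) 615.
\bibitem{KKP} D.~Karateev, S.~Kuhn and J.~Penedones, arXiv:1912.08940.
\bibitem{AKR} J.~Albert, D.~Kosva and L.~Rastelli, arXiv:2606.19420.
\bibitem{GT} D.J.~Gross and S.B.~Treiman, Phys. Rev. D4 (1971) 2105.
\bibitem{KWZ} G.~K\"opp, T.F.~Walsh and P.~Zerwas, Nucl. Phys. B70 (1974) 461.
\bibitem{MV} K.~Melnikov and A.~Vainshtein, Phys. Rev. D70 (2004) 113006.
\bibitem{Vainshtein} A.~Vainshtein, Phys. Lett. B569 (2003) 187.
\bibitem{KPPR} M.~Knecht, S.~Peris, M.~Perrottet and E.~de Rafael, JHEP 03 (2004) 035.
\bibitem{JT} F.~Jegerlehner and O.V.~Tarasov, Phys. Lett. B639 (2006) 299, hep-ph/0510308.
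\bibitem{MM} J.~Mondejar and K.~Melnikov, arXiv:1210.0812.
\bibitem{AG} T.~Appelquist and H.~Georgi, Phys. Rev. D8 (1973) 4000; A.~Zee, Phys. Rev. D8 (1973) 4038.
\bibitem{OP} H.~Osborn and A.C.~Petkou, Ann. Phys. 231 (1994) 311.
\bibitem{Chyla} J.~Ch\'yla, Phys. Lett. B488 (2000) 289.
\bibitem{LPS} J.~L\"udtke, M.~Procura and P.~Stoffer, arXiv:2410.11946.
\end{thebibliography}

\end{document}
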